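# AN EXPLICIT FORMULA FOR THE SKOROKHOD MAP ON AN ARBITRARY CONVEX POLYHEDRON

Claude

*Autonomous unpublished manuscript*

Let $G=\bigcap_i\{x:\langle n_i,x\rangle\ge c_i\}$ be a convex polyhedron in $\mathbb R^N$ with an oblique direction of reflection on each facet. It is shown that whenever the Skorokhod map $\Gamma$ is well defined on continuous paths, it is given by

$$\langle v,\Gamma(\psi)(t)\rangle=\langle v,\psi(t)\rangle+\sup_A\inf_B\sum_k\lambda_k\big(c_{i_k}-\langle n_{i_k},\psi(s_k)\rangle\big),\qquad v\in\mathbb R^N.$$

Here $A$ and $B$ are finite sets of pairs (time, facet), the $(s_k,i_k)$ are their elements, and the weights $\lambda_k$ are explicit and do not depend on $\psi$. The formula also holds for normal reflection in any convex domain. A version for paths with jumps contains the formula of Kruk, Lehoczky, Ramanan and Shreve for $[0,a]$. A necessary and sufficient condition for uniqueness and exact Lipschitz constants are obtained as consequences.

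## 1. Introduction.

1.1. *Background.* The reflection of a path at the endpoint of a half-line, which Skorokhod [15] used to construct reflecting diffusions, is given by a running supremum. Tanaka [17] solved the corresponding problem for normal reflection in a convex domain, and Harrison and Reiman [9] solved it for a class of oblique reflections in an orthant. These constructions proceed by approximation or by a fixed point argument. For a bounded interval, Kruk, Lehoczky, Ramanan and Shreve [11] found a closed formula involving one supremum and one infimum over time.

That formula was extended to moving intervals by Burdzy, Kang and Ramanan [4] and to nonlinear constraints by Li [12]. The closest multidimensional result we know is due to Slaby [16]. It treats regions lying between graphs, with reflection along the coordinate axes, so that the coordinates can be constrained one after another.

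In this paper we remove all such structural restrictions. For continuous paths, our formula holds on every convex polyhedron, simple or not, under the sole assumption that the Skorokhod problem has exactly one solution for each input. The map need not be Lipschitz. The formula still has one supremum and one infimum, but these range over finite sets of times. Proposition 1.9 shows that a bounded number of times cannot suffice in general.

The formula also decides when solutions are unique. In an orthant with reflection matrix $I-Q$, uniqueness is known when the matrix $|Q|$ of absolute values has spectral radius less than one [9, 18], and it can fail for other matrices [3]. The planar case was settled by Mandelbaum (see [1]) and by Bass and Burdzy [2]. Bass [1] describes the remaining cases in higher dimensions as largely open. Corollary 1.7 gives a criterion in every dimension.

Several of our ingredients have precedents. Two-sided reflection is connected with stopping games [5], and certain reflected systems with switching games [8]. Invariant convex sets and their duals were used by Dupuis and Ishii [6] and Dupuis and Ramanan [7] to prove Lipschitz continuity. Products of oblique projections appear in Krejčí and Vladimirov [10], together with a transversality condition, and in Lipshutz and Ramanan [13]. Averaging with weight $1/2$ is used for a critical problem in [2]. We also recall an unpublished manuscript of Kozyakin, Mandelbaum and Vladimirov relating the orthant problem to stability of matrix products. We have not been able to consult it, and the orthant case of Corollary 1.7 may overlap with it.

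Sections 1.2 and 1.3 contain the definitions and results. Section 2 derives algebraic consequences of well-posedness, and Section 3 proves the formula. Jumps and Lipschitz constants are treated in Section 4. Two lemmas on products of projections are proved in the Appendix.

1.2. *Basic definitions.* Write $x^\pm=(\pm x)\vee0$. Let $G\subset\mathbb R^N$ be closed and convex, with nonempty interior. We write

$$G=\{x:\langle n_i,x\rangle\ge c_i\text{ for all }i\in I\},\qquad |n_i|=1,\quad\langle n_i,d_i\rangle=1,$$

where $d_i$ is the direction of reflection on face $i$, and we consider two settings.

- In the *polyhedral* setting, $I$ is finite, there is one inequality for each facet, and the $d_i$ are arbitrary.
- In the *normal* setting, $G$ is arbitrary, $I$ is the set of unit vectors $i$ with $c_i\doteq\inf_{x\in G}\langle i,x\rangle>-\infty$, and $n_i=d_i=i$.

For $x\in G$, let $I(x)=\{i:\langle n_i,x\rangle=c_i\}$.

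DEFINITION 1.1 (*Skorokhod problem*). Let $\psi:[0,\infty)\to\mathbb R^N$ be right-continuous with left limits. The pair $(\phi,\eta)$ is a *solution* for $\psi$ if $\phi=\psi+\eta$ takes values in $G$ and

$$\eta(t)=\int_{[0,t]\times I}d_i\,\mu(ds,di),$$

where $\mu$ is a measure that is finite on each $[0,t]\times I$ and is carried by the *contact set* $\{(s,i):i\in I(\phi(s))\}$.

The solution is *continuous* if $\psi$ and $\phi$ are continuous and $\phi(0)=\psi(0)$. In that case we take $\mu(\{s\}\times I)=0$ for all $s$, since such atoms contribute nothing to $\eta$. The problem is *well posed* if each continuous $\psi$ with $\psi(0)\in G$ has exactly one continuous solution, and we then write $\phi=\Gamma(\psi)$. Uniqueness always refers to $\phi$, not to $\mu$.

DEFINITION 1.2 (*Payoff*). Fix $t\ge0$, $v\in\mathbb R^N$ and $\theta\in\{\frac12,1\}$. A *mark* is an element of $[0,t]\times I$. Given finite sets $A$ and $B$ of marks, merge them into a list $(s_1,i_1),(s_2,i_2),\dots$ with $s_1\ge s_2\ge\cdots$. A mark belonging to both sets is listed twice, and ties are broken by any rule not involving $\psi$. Put $v_0=v$ and perform the *steps*

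$$(1.1)\qquad v_k=v_{k-1}-\lambda_kn_{i_k},\qquad\lambda_k=\begin{cases}\theta\langle v_{k-1},d_{i_k}\rangle^+&\text{for a mark of }A,\\-\theta\langle v_{k-1},d_{i_k}\rangle^-&\text{for a mark of }B.\end{cases}$$

The *payoff* is

$$(1.2)\qquad S_v(A,B)=\sum_k\lambda_k\big(c_{i_k}-\langle n_{i_k},\psi(s_k)\rangle\big).$$

For paths with jumps we let marks act repeatedly, up to a tolerance $\varepsilon>0$. Visit the times occurring in $A\cup B$ in decreasing order, and let $u$ denote the current vector. At time $s$, as long as there is a mark $(s,i)\in A$ with $\langle u,d_i\rangle>\varepsilon$ or a mark $(s,i)\in B$ with $\langle u,d_i\rangle<-\varepsilon$, append one such mark to the list and perform its step. The choice is again made by any rule not involving $\psi$. The resulting sum (1.2) is denoted by $S_v^\varepsilon(A,B)$.

In the polyhedral setting, define the projections $P_ix=x-\langle n_i,x\rangle d_i$. For $K\subset I$, let $D_K$ be the span of $\{d_i:i\in K\}$, and let $\mathcal M_K$ be the set of all finite products of the $P_i$, $i\in K$, including the identity. We call $K$ *stable* if

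1. the only $z\in D_K$ with $\langle n_i,z\rangle=0$ for all $i\in K$ is $z=0$;
2. every element of $\mathcal M_K$ has spectral radius at most one.

The problem is *pointed* if for each $x\in G$ there is a vector $w$ with $\langle w,d_i\rangle>0$ for all $i\in I(x)$. Finally, set

$$(1.3)\qquad V(v)=\sup_{m;\ i_1,\dots,i_m\in I}\ \sum_{k=1}^m\big|\langle P_{i_{k-1}}^*\cdots P_{i_1}^*v,\,d_{i_k}\rangle\big|\in[0,\infty].$$

1.3. *Main results.* We begin with the consequences of well-posedness.

PROPOSITION 1.3. *Consider a polyhedral problem.*

(a) *If each input has at most one continuous solution, then $I(x)$ is stable for every $x\in G$.*

(b) *If the problem is well posed, then it is pointed.*

We shall refer to the following alternative hypotheses.

- (H1) The problem is polyhedral and pointed, every $I(x)$ is stable, and $\theta=\frac12$.
- (H2) The setting is normal.
- (H3) The problem is polyhedral and $V(v)<\infty$.
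- (H4) The problem is polyhedral, every subset of $I$ is stable, and $\theta=\frac12$.

THEOREM 1.4. *For every well-posed polyhedral problem, with $\theta=\frac12$, and every continuous $\psi$ with $\psi(0)\in G$, the path $\phi=\Gamma(\psi)$ satisfies*

$$(1.4)\qquad\langle v,\phi(t)-\psi(t)\rangle=\sup_A\inf_BS_v(A,B)=\inf_B\sup_AS_v(A,B).$$

*More generally, (1.4) holds for every continuous solution under any one of* (H1), (H2) *and* (H3).

THEOREM 1.5. *Assume* (H2), (H3) *or* (H4). *Then the list defining $S^\varepsilon_v(A,B)$ is finite. For every solution, continuous or not, we have, with $Y=\mu([0,t]\times I)$,*

$$\langle v,\eta(t)\rangle-\varepsilon Y\le\sup_A\inf_BS_v^\varepsilon(A,B)\le\inf_B\sup_AS_v^\varepsilon(A,B)\le\langle v,\eta(t)\rangle+\varepsilon Y.$$

*In particular, $\langle v,\phi(t)\rangle=\langle v,\psi(t)\rangle+\lim_{\varepsilon\downarrow0}\sup_A\inf_BS^\varepsilon_v(A,B)$.*

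REMARK 1.6. Take $G=[0,a]$, $v=-1$, $\theta=1$ and $\varepsilon<1$. The first step sends $v$ to $0$. The payoff is $\psi(s)-a$ if this step comes from a mark of $A$ on the upper face at time $s$. It is $\psi(u)$ if the step comes from a mark of $B$ on the lower face at time $u$, and it is $0$ if there is no step. Theorem 1.5 therefore gives

$$\psi(t)-\phi(t)=\Big[0\wedge\inf_{u\in[0,t]}\psi(u)\Big]\vee\sup_{s\in[0,t]}\Big[(\psi(s)-a)\wedge\inf_{u\in[s,t]}\psi(u)\Big].$$

After the term $s=0$ is merged into the first bracket, this is the main formula of [11] in the form given in Remark 1.5 of that paper.

COROLLARY 1.7. *A pointed polyhedral problem has at most one continuous solution for each input if and only if every $I(x)$ is stable. For $G=\mathbb R_+^N$ this equivalence holds without pointedness, and uniqueness then extends to inputs with jumps.*

For the quadrant with reflection matrix $R$ having unit diagonal, the criterion reads $|R_{12}R_{21}|\le1$, in agreement with [1, 2].

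COROLLARY 1.8. *In the polyhedral setting, let $t>0$. The least $L\in[0,\infty]$ such that*

$$|\langle v,\eta(t)-\eta'(t)\rangle|\le L\sup_{s\le t}|\psi(s)-\psi'(s)|$$

*for all pairs of continuous solutions is $V(v)$. The same is true for arbitrary solutions. In particular, a Skorokhod map is Lipschitz in the uniform norm if and only if $V$ is finite everywhere.*

Thus Theorem 1.5 covers normal reflection in every convex domain, every orthant problem with uniqueness, and every Lipschitz polyhedral Skorokhod map. We do not prove a formula for discontinuous inputs on the remaining polyhedra. Nor do we treat the extended problem, studied in [4, 16], in which $\eta$ may have unbounded variation.

Our last result concerns *finite formulas*, such as the one in Remark 1.6. These are the expressions built from constants and from coordinates of $\psi$, evaluated at time $0$ or at time variables, by finitely many operations of two kinds. The first kind consists of linear combinations, maxima and minima. The second consists of suprema and infima of a time variable over the closed interval between two others (or $0$).

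PROPOSITION 1.9. *Suppose that two facets have nonparallel directions $d_i,d_j$ with $\langle n_i,d_j\rangle\langle n_j,d_i\rangle\ne0$. Then for some $v$ no finite formula gives $\langle v,\eta(t)\rangle$ for all solutions. In particular, normal reflection in a polyhedron has a finite formula only when any two facets are parallel or perpendicular.*

## 2. Proof of Proposition 1.3.

(a) Fix $x\in G$ and put $K=I(x)$. Suppose first that $z=\sum_{i\in K}\zeta_id_i$ is nonzero and orthogonal to every $n_i$, $i\in K$. For small $\delta>0$, the input $x-(t\wedge\delta)\sum_i\zeta_i^-d_i$ has the two solutions $x$ and $x+(t\wedge\delta)z$.

Suppose next that $X=P_{i_m}\cdots P_{i_1}\in\mathcal M_K$ has an eigenvalue of modulus greater than one. By inverting $X$ on its real unstable subspace, we obtain nonzero vectors $z_k$ with $Xz_{k+1}=z_k$ and $|z_k|\le C\gamma^k$ for some $\gamma<1$. Since each $i\in K$ defines a facet, there is a vector $q_i$ with $\langle n_i,q_i\rangle=0$ and $\langle n_j,q_i\rangle\ge1$ for $j\in K\setminus\{i\}$.

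We construct paths $\phi,\phi'$ whose difference moves from $z_{k+1}$ to $z_k$ during $[2^{-k-1},2^{-k}]$. This takes $m$ stages, one for each of $i=i_1,\dots,i_m$. A stage changes the difference from $z$ to $P_iz$ as follows, with $r=|z|\vee|P_iz|$.

- If $\langle n_i,z\rangle\ge0$, translate both points together along straight lines until $\phi'=x+rq_i$. Then hold $\phi'$ fixed and move $\phi$ linearly by $-|\langle n_i,z\rangle|d_i$.
- If $\langle n_i,z\rangle<0$, do the same with the roles of $\phi$ and $\phi'$ exchanged.

The choice of $q_i$ and $r$, together with convexity, ensures that both points satisfy the constraints in $K$. They satisfy the other constraints once the $z_k$ are scaled to be small.

Let $\psi$ follow the increments of whichever points are moving. A point that is held fixed lies on facet $i$, and its constraining term grows along $d_i$. All displacements in the $k$th time interval are $O(\gamma^k)$. Hence the paths extend continuously to time $0$ with value $x$, and the total amount of pushing is finite. Extending the paths as constants after time $1$ gives two different continuous solutions for $\psi$.

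(b) Suppose that pointedness fails at $x$. By Gordan's theorem, some nontrivial nonnegative combination of the $d_i$, $i\in I(x)$, vanishes. Thus for some $j$ both $d_j$ and $-d_j$ lie in the cone generated by these vectors. Consequently

$$(2.1)\qquad\Gamma(x+fd_j)\equiv x\quad\text{if }f\text{ is continuous, of bounded variation, and }f(0)=0.$$

Consider the Banach space of continuous $f$ on $[0,1]$ with $f(0)=0$, extended as constants after time $1$. Let $\mathcal H_m$ be the set of those $f$ for which the solution for $x+fd_j$ admits a measure with $\mu([0,1]\times I)\le m$. These sets cover the space.

Let $f_n\in\mathcal H_m$ converge uniformly to a function $f$ of bounded variation. Put $y_{n,i}(s)=\mu_n([0,s]\times\{i\})$ and $Y_n=\sum_iy_{n,i}$. Let $\tau_n:[0,1]\to[0,1]$ be the inverse of $s\mapsto(s+Y_n(s))/(1+Y_n(1))$. The functions $\tau_n$ and $y_{n,i}\circ\tau_n$ are $(1+m)$-Lipschitz, so along a subsequence they converge uniformly to limits $\tau$ and $y_i$.

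The path $x+(f\circ\tau)d_j+\sum_iy_id_i$ stays in $G$, and $y_i$ is locally constant when the path is off facet $i$. It is therefore a continuous solution for $x+(f\circ\tau)d_j$. By (2.1), $(f\circ\tau)d_j=-\sum_iy_id_i$. Since $\tau$ is nondecreasing and onto, the variation of $f$ is at most $m\max_i|d_i|$.

Every ball contains functions of finite but arbitrarily large variation. So each $\mathcal H_m$ is nowhere dense, which contradicts Baire's theorem. □

## 3. Proof of Theorem 1.4.

It is helpful to regard $A$ and $B$ as chosen by a maximizer and a minimizer, who steer a vector backward in time. The maximizer will place her marks where $\phi$ touches the boundary. The next lemma shows that she then secures nearly $\langle v,\eta(t)\rangle$, provided that $\langle v_k,d_i\rangle$ is rarely positive while face $i$ is pushing.

Fix a solution, and write

$$g_i(s)=\langle n_i,\phi(s)\rangle-c_i\ge0,\qquad v(s)=v-\sum_{k:\,s_k\ge s}\lambda_kn_{i_k}.$$

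LEMMA 3.1. *For any finite list of marks and any real numbers $\lambda_k$, the sum (1.2) equals*

$$(3.1)\qquad\langle v,\eta(t)\rangle-\sum_k\lambda_kg_{i_k}(s_k)-\int_{[0,t]\times I}\langle v(s),d_i\rangle\,\mu(ds,di).$$

PROOF. We have $c_i-\langle n_i,\psi(s)\rangle=\langle n_i,\eta(s)\rangle-g_i(s)$. Exchanging the sum and the integral gives $\sum_k\lambda_k\langle n_{i_k},\eta(s_k)\rangle=\int\langle v-v(s),d_i\rangle\,d\mu$. □

Let $E$ denote the integral in (3.1). If $A$ lies in the contact set, then

$$(3.2)\qquad S_v(A,B)=\langle v,\eta(t)\rangle+\Pi-E,\qquad\Pi\doteq\sum_{\lambda_k<0}|\lambda_k|\,g_{i_k}(s_k)\ge0.$$

By Proposition 1.3, well-posedness implies (H1). It therefore suffices to prove the following claim under each of (H1)–(H3).

(∗) *For every $\varepsilon>0$ there is a finite set $A$ of contact marks such that $E\le\Pi+\varepsilon$ for every $B$ and every ordering of ties.*

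Indeed, (∗) gives $\sup\inf S_v\ge\langle v,\eta(t)\rangle$. Replacing $v$ by $-v$ and exchanging $A$ and $B$ changes the sign of the payoff. So (∗) for $-v$ gives $\inf\sup S_v\le\langle v,\eta(t)\rangle$. Since $\sup\inf\le\inf\sup$, (1.4) follows.

For an interval $W$, let $T_i(W)=\sum_{s_k\in W}|\lambda_k\langle n_{i_k},d_i\rangle|$. If $A$ has a mark on face $i$ at a time in $W$, then

$$(3.3)\qquad\langle v(s),d_i\rangle\le3T_i(W)\qquad\text{for all }s\in W.$$

To see this, let $k$ be the index of that mark. Then $\langle v_{k-1},d_i\rangle\le2\lambda_k\le2T_i(W)$, and $v(s)$ differs from $v_{k-1}$ only by steps taken at times in $W$.

PROOF OF (∗) UNDER (H2) OR (H3). Partition $I$ into $m$ Borel cells on each of which $d_i$ varies by at most $\delta$. Cut $[0,t]$ into $n$ intervals of equal mass $Y/n$, where $Y=\mu([0,t]\times I)$. Let $A$ contain one contact mark from each product of an interval and a cell that has positive mass. With $T=\sum_k|\lambda_k|$, (3.3) gives

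$$(3.4)\qquad E\le\delta Y\max_k|v_k|+3\sup_i|d_i|\,YT/n.$$

Assume (H3). The function $V$ is convex, and $V(P_i^*u)+|\langle u,d_i\rangle|\le V(u)$. Hence $V(u-\lambda n_i)+|\lambda|\le V(u)$ whenever $\lambda$ lies between $0$ and $\langle u,d_i\rangle$. It follows that

$$(3.5)\qquad T\le V(v),$$

and (3.4) yields (∗).

Assume (H2). Then $|v_k|^2\le|v_{k-1}|^2-\lambda_k^2$, so

$$(3.6)\qquad|v_k|\le|v|,\qquad\sum_k\lambda_k^2\le|v|^2.$$

In particular, $\sum_k\lambda_k^+\le|v|\sqrt{mn}$.

To bound the negative steps, let $G$ contain the ball with center $x_0$ and radius $r$. Cut $[0,t]$ into finitely many intervals on which $\phi$ oscillates by at most $r/2$. For such an interval $W$, fix $s_*\in W$ and put $e=x_0-\phi(s_*)$. Then $\langle n_i,e\rangle\ge r/2-g_i(s)$ for $s\in W$ and $i\in I$. Also $|\sum_{s_k\in W}\lambda_k\langle n_{i_k},e\rangle|\le2|v||e|$, because the sum telescopes. Therefore

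$$\frac r2\sum_{s_k\in W}\lambda_k^-\le\Pi+|e|\Big(2|v|+\sum_k\lambda_k^+\Big).$$

Summing over $W$ gives $T\le C(\Pi+|v|\sqrt{mn})$, with $C$ independent of $\delta$, $n$ and $B$. Choosing $\delta$ small and then $n$ large in (3.4) proves (∗). □

Under (H1) the vectors $v_k$ need not be bounded, and some algebraic preparation is needed. For $K\subset I$, draw an arrow from $i$ to $j$ when $\langle n_i,d_j\rangle\ne0$. The strongly connected components of this graph are the *classes* of $K$. We order them so that

$$(3.7)\qquad\langle n_i,d_j\rangle=0\quad\text{if }i\text{ belongs to a later class than }j.$$

The space $D_K$ is invariant under $\mathcal M_K$. We call $K$ *bounded* if $\mathcal M_K$ is bounded on $D_K$. Subsets of bounded sets are bounded. The next proof is the classical trace argument for irreducible semigroups (see [14]).

LEMMA 3.2. *A stable set $K$ consisting of a single class is bounded.*

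PROOF. The span of $\mathcal M_K$ is an algebra containing each $d_in_i^{\top}$, $i\in K$. Multiplying these along a path of arrows shows that it contains $d_jn_i^\top$ for all $i,j\in K$. Every element of $\mathcal M_K$ has trace at most $N$ in absolute value. Hence $\langle n_i,Xd_j\rangle=\operatorname{tr}(Xd_jn_i^\top)$ is bounded over $X\in\mathcal M_K$. By the first condition of stability, the functionals $\langle n_i,\cdot\rangle$ separate the points of $D_K$, so $Xd_j$ is bounded. □

Let $Q_K$ be the orthogonal projection onto $D_K$. For bounded $K$, set

$$F_K(u)=\sup\{\langle u,Xz\rangle:X\in\mathcal M_K,\ z\in D_K,\ |z|\le1\}.$$

This seminorm is equivalent to $|Q_Ku|$, its subgradients lie in $D_K$, and $F_K(P_i^*u)\le F_K(u)$ for $i\in K$. By convexity,

$$(3.8)\qquad F_K(u-\lambda n_i)\le F_K(u)\quad\text{if }i\in K\text{ and }\lambda\text{ lies between }0\text{ and }\langle u,d_i\rangle.$$

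We call $K$ *admissible* if there is an $x\in G$ with $K\subset I(x)$ and $\langle n_i,d_j\rangle=0$ for all $i\in I(x)\setminus K$ and $j\in K$.

LEMMA 3.3. *Assume* (H1), *and let $K$ be admissible.*

(a) *$K$ is stable.*

(b) *If $z\in D_K$ and $\langle n_i,z\rangle\ge0$ for all $i\in K$, then $K_z=\{i\in K:\langle n_i,z\rangle=0\}$ is admissible.*

(c) *There is an $e\in D_K$ with $\langle n_i,e\rangle>0$ for all $i\in K$.*

(d) *If $I(y)\subset I(x)$ and $J$ is a class of $I(x)$, then $I(y)\cap J$ is admissible.*

PROOF. Let $x$ be as in the definition of admissibility. Vectors in $D_K$ are orthogonal to $n_i$ for $i\in I(x)\setminus K$. Thus (a) follows from the stability of $I(x)$. Part (b) follows because $I(x+\delta z)=(I(x)\setminus K)\cup K_z$ for small $\delta>0$.

We prove (c) by induction on $|K|$, the empty set being trivial. The first class $J$ of $K$ is admissible by (3.7), so it is bounded by (a) and Lemma 3.2. Choose $w$ with $\langle w,d_i\rangle>0$ for $i\in J$, and let $z\in D_J$ be a subgradient of $F_J$ at $w$. Then $\langle z,w\rangle=F_J(w)>0$, so $z\ne0$. We have $\langle n_i,z\rangle\ge0$ for $i\in J$ by (3.8), and $\langle n_i,z\rangle=0$ for $i\in K\setminus J$ by (3.7). By (a) and (b), $K_z$ is a proper admissible subset of $K$. If $e'$ is its vector given by the induction hypothesis, take $e=z+\delta e'$ with $\delta>0$ small.

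For (d), let $K''$ consist of the elements of $I(y)$ in classes earlier than $J$. By (3.7), both $K''$ and $K''\cup(I(y)\cap J)$ are admissible. Apply (b) to the latter set, taking for $z$ the vector that (c) provides for $K''$. □

PROOF OF (∗) UNDER (H1). By continuity and compactness, we can cut $[0,t]$ into finitely many intervals $W$ and find points $x_W\in G$ and $\delta>0$ such that

$$g_i(s)\ge\delta\qquad\text{for }s\in W,\ i\notin I(x_W).$$

A *stage* is a product $W\times J$, where $J$ is a class of $I(x_W)$. Number the stages $\alpha=1,\dots,q$ by decreasing time and, for fixed $W$, in the order (3.7).

We shall take $A=\bigcup_\alpha A_\alpha$, where $A_\alpha$ is a set of contact marks in stage $\alpha$. Let $T_\alpha$ be the sum of $|\lambda_k|$ over the marks in stage $\alpha$, and let $E_\alpha$ be the part of $E$ contributed by that stage. Then $E=\sum_\alpha E_\alpha$. Marks outside all stages belong to $B$, and their $|\lambda_k|$ add up to at most $\Pi/\delta$. Put

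$$X_\alpha=|v|+\Pi/\delta+\sum_{\beta<\alpha}T_\beta.$$

We claim that for each $\varepsilon_\alpha>0$ there are $A_\alpha$ and $C_\alpha<\infty$ such that, for all choices of $B$ and of the other $A_\beta$,

$$(3.9)\qquad E_\alpha\le\varepsilon_\alpha X_\alpha,\qquad T_\alpha\le C_\alpha X_\alpha.$$

Granting this, $X_{\alpha+1}\le(1+C_\alpha)X_\alpha$. Choose successively $\varepsilon_\alpha=\kappa q^{-1}\prod_{\beta<\alpha}(1+C_\beta)^{-1}$. Then $E\le\kappa(|v|+\Pi/\delta)$, which gives (∗) for small $\kappa$.

To prove (3.9), let stage $\alpha$ be $W\times J$. The set $J$ is admissible and bounded, by Lemmas 3.3 and 3.2. We apply Lemma A.1 of the Appendix to $J$ and to the steps up to the end of $W$. The initial vector and all steps outside $W\times J$ are treated as perturbations. Steps in $W$ belonging to later classes have size zero by (3.7), so the total size of the perturbations is at most $X_\alpha$.

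Lemma A.1(a) gives $T_\alpha\le C(1+|A_\alpha|)X_\alpha$, which is the second bound in (3.9). It also gives

$$(3.10)\qquad|Q_Jv_k|\le C_0X_\alpha$$

for all these steps, with $C_0$ independent of the marks.

It remains to choose $A_\alpha$. Let $\nu$ be the measure $\mu(\cdot\times J)$ on $W$. It has no atoms, and it is carried by the disjoint sets $\{s\in W:I(\phi(s))\cap J=K\}$, $\emptyset\ne K\subset J$. Given $\kappa'>0$, choose compact subsets $Z_K$ of these sets with $\nu(W\setminus\bigcup_KZ_K)\le\kappa'$. By (3.10), the times outside $\bigcup_KZ_K$ contribute at most $C\kappa'X_\alpha$ to $E_\alpha$. Fix $\kappa'$ so that $C\kappa'\le\varepsilon_\alpha/2$.

By compactness, there are $\delta'>0$ and a partition of $W$ into finitely many intervals $W'$ with two properties. Each $W'$ meets at most one $Z_K$, and if it meets $Z_K$, then $g_i\ge\delta'$ on $W'$ for $i\in J\setminus K$. Whenever $\nu(W'\cap Z_K)>0$, cut $W'$ into $n$ intervals in which $Z_K$ has equal $\nu$-measure. In each of them choose a time $s\in Z_K$, and put all the marks $\{s\}\times K$ into $A_\alpha$.

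Such a $K$ is bounded, and it is admissible by Lemma 3.3(d). We apply Lemma A.1(b) to $K$ and the steps in $W'$. There are now three kinds of perturbation:

- the vector on entering $W'$, of size at most $C_0X_\alpha$;
- steps on faces outside $J$, of total size at most $X_\alpha$;
- steps on faces in $J\setminus K$, which come from $B$ and have total size at most $\Pi/\delta'$.

Their total size is at most $C_1X_\alpha$, with $C_1$ independent of $n$. Hence $T_i(W')\le|d_i|(1+\omega_K(n))C_1X_\alpha$ for $i\in K$, where $\omega_K(n)=o(n)$.

On $Z_K\times J$, the measure $\mu$ is carried by $Z_K\times K$. Applying (3.3) in each of the $n$ intervals, we see that $W'\cap Z_K$ contributes at most

$$3\max_i|d_i|\;\nu(W')\,C_1X_\alpha\,\frac{1+\omega_K(n)}n$$

to $E_\alpha$. For large $n$ these contributions add up to at most $\varepsilon_\alpha X_\alpha/2$. This proves (3.9), and with it Theorem 1.4. □

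REMARK 3.4. The factor $\frac12$ cannot be replaced by $1$ in general. In the quadrant take $d_1=(1,-1)$ and $d_2=(1,1)$, so that (H1) holds apart from the choice of $\theta$. Let $\psi(s)=(-2s,0)$ and $v=(\frac12,\frac12)$. Then $\phi\equiv0$ and $\langle v,\eta(t)\rangle=t$.

With $\theta=1$, the pair $(\langle v_k,d_1\rangle,\langle v_k,d_2\rangle)$ cycles through $(0,1),(1,0),(0,-1),(-1,0)$. The first two transitions are made by $A$ and the last two by $B$. Given $A$, the minimizer can make her transitions arbitrarily quickly, so that $E$ is arbitrarily close to $t$. Thus $\sup\inf S_v\le0$.

## 4. Jumps and Lipschitz properties.

PROOF OF THEOREM 1.5. Every step has $|\lambda_k|>\varepsilon/2$. The number of steps is therefore at most some $m_0$ independent of $A$ and $B$. This follows from (3.6) under (H2), from (3.5) under (H3), and from Lemma A.2 under (H4). Consequently the $v_k$ are bounded independently of $A$ and $B$.

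Given $\delta>0$, partition $I$ into finitely many Borel cells on which $d_i$ varies by at most $\delta$. Partition $[0,t]$ into finitely many intervals $W$, each of which is a single point or satisfies $\mu(W\times I)\le\delta$. Let $A$ contain one contact mark from each product of an interval and a cell that has positive mass.

By the stopping rule, $\langle v(s),d_i\rangle\le\varepsilon$ for $(s,i)\in A$. If $W$ is a single point or contains no step, then $v(\cdot)$ is constant on $W$. Hence $\langle v(s),d_i\rangle\le\varepsilon+C\delta$ for $\mu$-almost every $(s,i)\in W\times I$. There are at most $m_0$ other intervals, and each has mass at most $\delta$. Thus, for every $B$,

$$E\le(\varepsilon+C\delta)Y+Cm_0\delta.$$

Identity (3.2) also holds for $S_v^\varepsilon$, by Lemma 3.1. Letting $\delta\downarrow0$ gives the first inequality of the theorem. The last follows by replacing $v$ with $-v$, and the middle one is automatic. □

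PROOF OF COROLLARY 1.7. Necessity is Proposition 1.3(a). Sufficiency follows from Theorem 1.4, since (1.4) determines $\phi$ from $\psi$. In an orthant every subset of $I$ has the form $I(x)$, so (H4) holds and Theorem 1.5 applies. □

The remaining two results rest on the fact that every product of projections is realized by an open set of inputs.

LEMMA 4.1. *In the polyhedral setting, fix $i_1,\dots,i_m\in I$ and $t=s_1>\dots>s_m>s_{m+1}=0$. Put $\lambda_k=\langle P^*_{i_{k-1}}\cdots P^*_{i_1}v,d_{i_k}\rangle$. Take as nodes the $s_k$ and the midpoints between them, and consider inputs that are linear between nodes, or alternatively constant between nodes. For a nonempty open set of values at the nodes, there is a solution for which $\langle v,\eta(t)\rangle$ equals the sum (1.2). In the linear case this solution is continuous.*

PROOF. Let $x_i$ be a point in the relative interior of facet $i$, and let $\delta>0$ be small. Start in the interior of $G$. On the first half of $(s_{k+1},s_k]$, let the input carry $\phi$ to the interior point $x_{i_k}+\delta d_{i_k}$. On the second half, give the input the increment $-2\delta d_{i_k}$.

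This produces a solution that is pushed only along $d_{i_k}$ during $(s_{k+1},s_k]$, with $\phi(s_k)$ in the relative interior of facet $i_k$. Both properties persist under small changes of the node values. On $(s_{k+1},s_k]$ we have $v(s)=P^*_{i_k}\cdots P^*_{i_1}v$, which is orthogonal to $d_{i_k}$. Hence the last two terms in (3.1) vanish. □

PROOF OF COROLLARY 1.8. If $V(v)<\infty$, then by (3.5) every payoff is $V(v)$-Lipschitz in $\psi$. Theorems 1.4 and 1.5 give $L\le V(v)$.

Conversely, in Lemma 4.1 add $-h\operatorname{sgn}(\lambda_k)n_{i_k}$ to $\psi(s_k)$ for each $k$, with $h>0$ small. The input changes by at most $h$ in the uniform norm, while $\langle v,\eta(t)\rangle$ changes by $h\sum_k|\lambda_k|$. Hence $L\ge V(v)$. □

PROOF OF PROPOSITION 1.9. Choose $v$ orthogonal to $d_i$ but not to $d_j$, and apply Lemma 4.1 to the sequence $j,i,j,i,\dots$ of length $m$, using step inputs. Then $\lambda_1\ne0$ and $\lambda_{k+1}=-\lambda_k\langle n_{i_k},d_{i_{k+1}}\rangle\ne0$. So on an open set, $\langle v,\eta(t)\rangle$ is an affine function that depends on $m$ node values.

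Consider a finite formula with $\ell$ occurrences of $\psi$. On step inputs with these nodes, all its suprema and infima are attained. By induction on its structure, its value always agrees with one of finitely many affine functions, each involving at most $\ell$ nodes. One of these must coincide with the affine function above, which is impossible for $m>\ell$. □

## APPENDIX: GROWTH ESTIMATES FOR HALF STEPS

Fix $K\subset I$. Consider a finite sequence of operations on a vector $u$, initially $0$, each of one of the following types:

- a *positive step* $u\mapsto u-\frac12\langle u,d_i\rangle^+n_i$, with $i\in K$, of size $\frac12\langle u,d_i\rangle^+$;
- a *negative step* $u\mapsto u+\frac12\langle u,d_i\rangle^-n_i$, with $i\in K$, of size $\frac12\langle u,d_i\rangle^-$;
- a *perturbation* $u\mapsto u+b$, of size $|Q_Kb|$.

Steps of size zero are allowed.

LEMMA A.1. *Assume* (H1), *and let $K$ be admissible and bounded. Suppose that the perturbations have total size at most $X$.*

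(a) *There is a constant $C$ such that $|Q_Ku|\le CX$ throughout. If there are $m$ positive steps, the total size of all steps is at most $C(1+m)X$.*

(b) *There is a function $\omega_K(n)=o(n)$ with the following property. If the positive steps form $n$ successive rounds, each using every $i\in K$ exactly once, then the total size of all steps is at most $\omega_K(n)X$.*

PROOF. By homogeneity take $X=1$. We replace $u$ by $Q_Ku$ and $n_i$ by $Q_Kn_i$. This affects neither inner products with vectors of $D_K$ nor the seminorms $F_L$, $L\subset K$.

By (3.8), steps do not increase $F_K$, so $u$ stays in a fixed ball. Let $e$ be as in Lemma 3.3(c). A negative step increases the bounded quantity $\langle u,e\rangle$ by at least a fixed multiple of its size. Hence, on any stretch of the sequence,

$$\text{(A.1)}\qquad\text{total size of negative steps}\le C\,(1+\text{total size of positive steps}).$$

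This proves (a). For (b) it suffices to show that the total size of the positive steps is $o(n)$, uniformly. Suppose instead that it is at least $cn$ for some $c>0$ and some sequences with $n\to\infty$.

*Step 1: a stationary limit.* Let $i_k$ be the face of the $k$th positive step, and let $u_k$ be the vector just before it. The vector just after it is $u_k'=u_k-\frac12\langle u_k,d_{i_k}\rangle^+n_{i_k}$. Between this positive step and the next, let $\gamma_{k,i}$ be the total size of the negative steps on face $i$, and let $p_k$ be the total size of the perturbations. Then $\sum_kp_k\le1$. By (A.1), the triples $\xi_k=(u_k,i_k,\gamma_k)$ lie in a fixed compact set $\Xi$.

The open cone $O=\{b:\langle b,d_i\rangle<0\text{ for all }i\in K\}$ is nonempty, by pointedness. For $b\in O$ and $L\subset K$, we have

$$\text{(A.2)}\qquad\Big|u_{k+1}-u_k'-\sum_i\gamma_{k,i}n_i\Big|\le p_k,$$

$$\text{(A.3)}\qquad F_L(u_{k+1}+b)\le F_L(u_k'+b)+C\Big(p_k+\sum_{i\notin L}\gamma_{k,i}\Big).$$

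For (A.3), note that a negative step on $i\in L$ has size at most $\langle u+b,d_i\rangle^-$, so that (3.8) applies to $u+b$.

Extend each sequence $(\xi_k)$ arbitrarily to an element of $\Xi^{\mathbb Z}$, and average the point masses at its first $n|K|$ shifts. A weak limit point of these averages is a shift-invariant probability measure on $\Xi^{\mathbb Z}$. Under it, $\langle u_0,d_{i_0}\rangle>0$ with positive probability.

Moreover, almost surely (A.2) and (A.3) hold with $p_k=0$, and every $2|K|$ consecutive indices $i_k$ include all of $K$. Indeed, the violation of each of these conditions is measured by a nonnegative continuous function whose averages are $O(1/n)$. It suffices here to consider countably many $b$.

*Step 2: conserved quantities.* Call a face *used* if it carries a nonzero positive step or if some $\gamma_{k,i}$ on it is positive. Let $\Omega_L$ be the shift-invariant event that all used faces lie in $L$. On $\Omega_L$, for $b\in O$ and all sufficiently small $h\ge0$,

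$$\text{(A.4)}\qquad F_L(u_k+hb)\ge F_L(u_k'+hb)\ge F_L(u_{k+1}+hb).$$

The second inequality is (A.3), extended to $h=0$ by continuity. The first is trivial if $u_k'=u_k$. Otherwise it follows from (3.8), because $\frac12\langle u_k,d_{i_k}\rangle\le\langle u_k+hb,d_{i_k}\rangle$ for small $h$. This is where half steps are needed.

A stationary sequence that is almost surely nonincreasing is almost surely constant. Taking $h=0$ in (A.4), we see that on $\Omega_L$ all the numbers $F_L(u_k)$ and $F_L(u_k')$ coincide. Then (A.4) shows that the directional derivatives satisfy

$$F_L'(u_k;b)\ge F_L'(u_k';b)\ge F_L'(u_{k+1};b).$$

So these also coincide, almost surely on $\Omega_L$, for a dense set of $b\in O$ and hence for all $b\in O$.

*Step 3: a contradiction.* Fix a sample sequence that has these properties for every $L\subset K$ and contains a nonzero positive step. Let $L$ be a minimal admissible subset of $K$ containing all used faces. The common value $f(b)$ of the directional derivatives is a convex function on $O$. Choose a point $b_0\in O$ at which it is differentiable, and put $z=\nabla f(b_0)$.

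Since $F_L'(u;\cdot)$ is the support function of $\partial F_L(u)$, the vector $z$ is a subgradient of $F_L$ at every $u_k$ and every $u_k'$. Hence $z\in D_L$, and

$$\text{(A.5)}\qquad\langle z,u_k\rangle=\langle z,u_k'\rangle=F_L(u_0)>0\qquad\text{for all }k.$$

The positivity holds because $\langle u_k,d_i\rangle>0$ for some $k$ and some $i\in L$.

Let $i\in L$, and choose $k$ with $i_k=i$. If $u_k'\ne u_k$, then (A.5) gives $\langle z,n_i\rangle=0$. Otherwise $\langle u_k,d_i\rangle\le0$, and (3.8) gives

$$F_L(u_k+h(b_0+rn_i))\le F_L(u_k+hb_0)\qquad\text{for }h>0,\ 0<r<-\langle b_0,d_i\rangle.$$

Thus $f(b_0+rn_i)\le f(b_0)$ for small $r>0$. In either case $\langle z,n_i\rangle\le0$.

By (A.2) and (A.5), $\sum_{i\in L}\gamma_{k,i}\langle z,n_i\rangle=0$ for all $k$, and each term is nonpositive. Together with (A.5) for the positive steps, this shows that $\langle z,n_i\rangle=0$ for every used face. Lemma 3.3(b), applied to $-z$, and the minimality of $L$ now give $\langle z,n_i\rangle=0$ for all $i\in L$. Since $L$ is stable, $z=0$. This contradicts (A.5). □

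LEMMA A.2. *Assume* (H4), *and fix $v$ and $\varepsilon>0$. There is a bound on the length of all sequences with $v_0=v$,*

$$v_k=v_{k-1}-\tfrac12\langle v_{k-1},d_{i_k}\rangle n_{i_k}\quad\text{and}\quad|\langle v_{k-1},d_{i_k}\rangle|>\varepsilon.$$

PROOF. If not, König's lemma provides an infinite sequence. Let $K$ be the first class of the set of faces that occur infinitely often. It is bounded by Lemma 3.2. By (3.7), the vector $Q_Kv_k$ is eventually changed only by the steps on faces in $K$, so it is bounded by (3.8).

Keep only those steps, and project onto $D_K$. Averaging over shifts as above gives a stationary sequence $(u_k,i_k)_{k\in\mathbb Z}$ with

$$u_{k+1}=u_k-\tfrac12\langle u_k,d_{i_k}\rangle Q_Kn_{i_k},\qquad|\langle u_k,d_{i_k}\rangle|\ge\varepsilon.$$

On the event that all $i_k$ lie in $L\subset K$, (3.8) gives $F_L(u_{k+1}+b)\le F_L(u_k+b)$ for all small $b\in\mathbb R^N$. As in Step 2, the values and all the directional derivatives of $F_L$ at $u_k$ are almost surely independent of $k$ on this event. The same is then true of $\partial F_L(u_k)$.

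Fix a sample sequence with these properties, let $L$ be the set of faces occurring in it, and take $z\in\partial F_L(u_0)\subset D_L$. Then $\langle z,u_k\rangle=F_L(u_0)>0$ for all $k$, so $\langle z,n_i\rangle=0$ for all $i\in L$. Stability of $L$ forces $z=0$, a contradiction. □
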